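\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
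\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Low Mach number limit on thin domains with no-slip walls:\\ the compressible Reynolds equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barotropic Navier--Stokes system in a three-dimensional gap of thickness $\delta$ between moving no-slip walls. The gap may open into a surrounding gas. We let $\delta$ and the Mach number $\ep$ tend to zero at a fixed bearing number, with $\ep^2=o(\delta^{1+2/\gamma})$, where $\gamma>3/2$ is the growth exponent of the pressure. We prove that weak solutions with arbitrary data of bounded energy converge to the unique weak solution of the time dependent Reynolds equation of gas lubrication. The ambient pressure condition at the edge of the gap is derived in the limit. For a closed film and well prepared data, we prove that the error is $O(\ep^2+\delta^2)$ whenever the Reynolds number of the gap is below a fixed constant.
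\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is about a viscous gas between two close walls which move and to which the gas adheres. We let the thickness of the gap and the Mach number tend to zero together, and we identify the two-dimensional equation that remains.

Write $x=(y,x_3)$, with $y$ in the flat torus $\T^2$. The gas fills the domain
\[
\Omega_\delta(t)=\{(y,x_3):\ 0<x_3<\delta h(t,y)+\Theta_\delta(y)\},
\]
where $h$ is smooth and positive. The bearing lies over a set $\omega$, which is either $\T^2$ (a \emph{closed film}) or a smooth subdomain of $\T^2$. The functions $\Theta_\delta\ge0$ are smooth and uniformly bounded, and
\[
\Theta_\delta=0\ \text{ on }\omega,\qquad \Theta_\delta/\delta\to\infty\ \text{ locally uniformly on }\T^2\setminus\overline\omega .
\]
Thus the gas forms a film over $\omega$ and a reservoir elsewhere. Its motion obeys
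\begin{gather}
\partial_t\vr+\dv_x(\vr\vu)=0,\label{cont}\\
\partial_t(\vr\vu)+\dv_x(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla_xp(\vr)=\mu\dv_x\bS(\nabla_x\vu),\label{mom}
\end{gather}
where $\ep$ is the Mach number, $\mu$ is the shear viscosity, and
\[
\bS(\nabla_x\vu)=\nabla_x\vu+\nabla_x^t\vu+\lambda\dv_x\vu\,\mathbb I,\qquad\lambda\ge-\tfrac23 .
\]
The pressure $p\in C^1[0,\infty)\cap C^\infty(0,\infty)$ satisfies
\begin{equation}\label{press}
p(0)=0,\qquad p'>0\text{ on }(0,\infty),\qquad \lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\qquad\gamma>\frac32 .
\end{equation}
The lower wall slides with a smooth velocity $\vV(t)\in\R^2$ and the upper wall moves vertically:
\begin{equation}\label{bc}
\vu=(\vV,0)\ \text{ on the lower wall},\qquad\vu=(0,0,\delta\partial_th)\ \text{ on the upper wall}.
\end{equation}
The initial data are $(\vr_{0,\delta},\vu_{0,\delta})$. The pressure gradient balances the shear stress across the gap when
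\begin{equation}\label{scal}
\mu\ep^2=\Lambda\delta^2,\qquad\Lambda>0\text{ fixed}.
\end{equation}
We assume \eqref{scal} throughout. Up to a numerical factor, $\Lambda$ is the bearing number. The Reynolds number of the gap is $\delta/\mu=\ep^2/(\Lambda\delta)$.

Put $z=x_3/(\delta h)$. As $\ep,\delta\to0$, the density formally tends to a function $R(t,y)$ and the horizontal velocity to
\begin{equation}\label{profile}
\vv=(1-z)\vV-\frac{h^2}{2\Lambda}z(1-z)\nabla p(R).
\end{equation}
Conservation of mass then gives the \emph{compressible Reynolds equation}
\begin{equation}\label{rey}
\partial_t(hR)+\dv\Big(\frac{h}{2}R\vV-\frac{h^3}{12\Lambda}R\nabla p(R)\Big)=0\quad\text{in }(0,T)\times\omega,
\end{equation}
with the conditions
\begin{equation}\label{reybc}
R=1\ \text{ on }\partial\omega,\qquad R(0)=R_0,
\end{equation}
where $1$ is the ambient density. The limit is compressible although the Mach number vanishes. Our aim is to justify \eqref{profile}--\eqref{reybc}.

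Dimension reduction for compressible flows has mostly been studied with complete slip at the walls, see \cite{BFN,MN,Li,CM}. The low Mach number limit on a thin layer with slip walls is due to Caggio, Donatelli, Ne\v casov\'a and Sun \cite{CDNS}. They set the no-slip condition aside because it leads to a zero limit velocity, and they ask for a reduction in which the three-dimensional and the two-dimensional compressible solutions are both weak. In the regime \eqref{scal} the no-slip limit is not trivial, and we prove a weak to weak reduction for it. Slip walls, for which the target is a Navier--Stokes system, are not treated here.

Equation \eqref{rey} goes back to Reynolds \cite{Re} and Harrison \cite{Ha}, and it is the standard model of gas bearings; see \cite{CL} for its steady solutions. For incompressible fluids the derivation is classical \cite{BC}. For gases much less is known. Maru\v si\'c-Paloka and Star\v cevi\'c \cite{MS} consider steady isothermal flow. Chupin and Sart \cite{CS} consider two-dimensional films with special density dependent viscosities, for which the evolutionary case is also discussed. The closest result is that of Ciuperca, Feireisl, Jai and Petrov \cite{CFJP}, for steady flows and a pressure of hard sphere type. We know of no derivation from the evolutionary three-dimensional system with constant viscosities, and of none for a gas in which the boundary condition in \eqref{reybc} is obtained rather than prescribed. A related limit is the homogenization of compressible flow in a porous medium. It was studied by Masmoudi \cite{Ma} and, through the relative energy, by H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO}. There the walls are at rest and $\gamma\ge2$.

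There are three difficulties. First, the sliding wall imposes a shear of size $1/\delta$, and Gronwall's lemma alone gives an energy bound of size $e^{Ct/\delta}$. Second, the velocity is bounded only in $L^2$, so for $\gamma<2$ the energy does not bound the mass flux $\vr\vu$ even in $L^1$. Third, the equation at the edge of the bearing involves the reservoir. We deal with the first two by working on cells of diameter $\delta$. The pressure is nearly constant on each cell, with an error that is a power of $\delta$. The cell averages obey a two-dimensional estimate, which gives more integrability than the three-dimensional one. For the third, we show that the limit pressure is a Sobolev function across $\partial\omega$ and is constant outside $\omega$. Testing with the Bogovskii operator applied to a function of the density is the method of \cite{Lions,FNP}. The idea of treating the pressure separately at the small and at the large scale is taken from \cite{Ma}.

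We use the following notation. Functions on $\Omega_\delta(t)$ are also viewed as functions of $(y,z)$. We set
\[
\cL=\T^2\times(0,1),\qquad \overline f=\int_0^1f\,dz,\qquad\nabla^\delta=(\delta\nabla_y,\partial_z),
\]
\[
\|f\|_\delta^2=\|f\|^2_{L^2(\cL)}+\|\nabla^\delta f\|_{L^2(\cL)}^2 .
\]
The divergence associated with $\nabla^\delta$ is $\dv^\delta$. Operators without an index act in $y$, and $\vu_\parallel$ is the horizontal part of $\vu$. The time $T>0$ is arbitrary and fixed. Constants $c,C$ may depend on $T$ and on the data, but not on $\ep$ or $\delta$.

\subsection{Weak solutions to the compressible system}

Fix a smooth function $\zeta$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. The field
\[
\vU=\big(\zeta(z)\vV,\ \delta(1-\zeta(z))\partial_th\big)
\]
has the boundary values \eqref{bc}. Put
\[
H(\vr)=\vr\int_1^\vr\frac{p(s)}{s^2}\,ds,\qquad E(\vr,r)=H(\vr)-H'(r)(\vr-r)-H(r),
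\]
\[
\cE(\vr,\vu\mid r,\mathbf W)=\frac1\delta\int_{\Omega_\delta(t)}\Big(\frac{\ep^2}2\vr|\vu-\mathbf W|^2+E(\vr,r)\Big)dx .
\]

\begin{defn}\label{weak}
A pair $(\vr,\vu)$ is a \emph{weak solution} of \eqref{cont}--\eqref{bc} if the following hold.

$\bullet$ $\vr\ge0$, $\vr\in L^\infty_tL^\gamma_x$, $\vr|\vu|^2\in L^\infty_tL^1_x$ and $\vu-\vU\in L^2_tW^{1,2}_0(\Omega_\delta(t))$.

$\bullet$ For $b(\vr)=\vr$, and for every $b\in C^1[0,\infty)$ with $b'$ of compact support,
\begin{multline}\label{renorm}
\int_0^T\!\!\int_{\Omega_\delta(t)}\Big(b(\vr)(\partial_t\phi+\vu\cdot\nabla_x\phi)+\big(b(\vr)-\vr b'(\vr)\big)\phi\dv_x\vu\Big)dxdt\\
=-\int_{\Omega_\delta(0)}b(\vr_{0,\delta})\phi(0)\,dx
\end{multline}
for all $\phi$ that are smooth up to the walls and vanish near $t=T$.

$\bullet$ Equation \eqref{mom} holds in the sense of distributions, with initial momentum $\vr_{0,\delta}\vu_{0,\delta}$.

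$\bullet$ With $\cE=\cE(\vr,\vu\mid1,\vU)$, for a.e. $\tau\in(0,T)$,
\begin{multline}\label{ei}
\cE(\tau)+\Lambda\delta\int_0^\tau\!\!\int_{\Omega_\delta(t)}\bS(\nabla_x\vu):\nabla_x(\vu-\vU)\,dxdt\le\cE(0)\\
-\frac1\delta\int_0^\tau\!\!\int_{\Omega_\delta(t)}\Big(\big(p(\vr)-p(1)\big)\dv_x\vU+\ep^2\vr(\partial_t\vU+\vu\cdot\nabla_x\vU)\cdot(\vu-\vU)\Big)dxdt .
\end{multline}
\end{defn}

This is the usual class of finite energy weak solutions. For their existence when $\gamma>3/2$ see \cite{Lions,FNP} and, for moving no-slip walls, \cite{FNS,KNP}. Our theorems apply to every such solution, however it was constructed. By dominated convergence, \eqref{renorm} also holds for smooth $b$ with $0\le\vr b'\le b\le C\sqrt{1+\vr}$.

\subsection{Main results}

We begin with the target problem. A \emph{weak solution} of \eqref{rey}--\eqref{reybc} is a function $R\ge0$ with
\[
R\in L^\infty(0,T;L^\gamma(\omega)),\qquad p(R)-p(1)\in L^2(0,T;W^{1,2}_0(\omega)),
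\]
which satisfies \eqref{rey} and the initial condition against test functions in $C_c^\infty([0,T)\times\omega)$. For a closed film, $W_0^{1,2}(\omega)=W^{1,2}(\T^2)$.

\begin{thm}\label{target}
For every nonnegative $R_0\in L^\gamma(\omega)$, problem \eqref{rey}--\eqref{reybc} has exactly one weak solution.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{press} and \eqref{scal}, and let $\ep=\ep(\delta)$ satisfy
\begin{equation}\label{kappa}
\kappa:=\ep^2\delta^{-1-2/\gamma}\to0\quad\text{as }\delta\to0 .
\end{equation}
Let $(\vr_\delta,\vu_\delta)$ be weak solutions whose data satisfy
\begin{equation}\label{data}
\sup_\delta\cE(\vr_{0,\delta},\vu_{0,\delta}\mid1,\vU(0))<\infty,\qquad\overline{\vr_{0,\delta}}\rightharpoonup R_0\ \text{ weakly in }L^\gamma(\omega).
\end{equation}
Let $R$ be the weak solution of \eqref{rey}--\eqref{reybc}, and let $\vv$ be given by \eqref{profile}. Then, on $(0,T)\times\omega\times(0,1)$,
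\[
\vr_\delta\to R\ \text{ in }L^\gamma,\qquad p(\vr_\delta)\to p(R)\ \text{ in }L^1,
\]
\[
\vu_{\delta,\parallel}\rightharpoonup\vv,\qquad\partial_z\vu_{\delta,\parallel}\rightharpoonup\partial_z\vv\quad\text{weakly in }L^2 .
\]
\end{thm}

Next consider a closed film and a smooth positive $R_0$. The solution $R$ is then smooth and positive on $[0,T]\times\T^2$, by the maximum principle and \cite[Chapter V]{LSU}. Define
\begin{equation}\label{vert}
\vv_\delta=(\vv,\delta v_3),\qquad v_3=z(\partial_th+\vv\cdot\nabla h)-\frac1R\int_0^z\big(\partial_t(hR)+\dv(hR\vv)\big)dz' .
\end{equation}

\begin{thm}\label{rate}
Assume \eqref{press} and \eqref{scal}. Let $\omega=\T^2$, and let $R_0$ be smooth and positive. There are $c,C>0$ such that, if
\[
\delta\le c,\qquad\ep^2\le c\,\delta,\qquad\cE_0:=\cE(\vr_{0,\delta},\vu_{0,\delta}\mid R_0,\vv_\delta(0))\le c\,\delta^2,
\]
then every weak solution satisfies
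\[
\operatorname*{ess\,sup}_{(0,T)}\cE(\vr,\vu\mid R,\vv_\delta)+\int_0^T\|\vu-\vv_\delta\|_\delta^2\,dt\le C\big(\cE_0+\ep^4+\delta^4\big).
\]
\end{thm}

\begin{rem}
The data in Theorem \ref{main} are not prepared. In the film the density may vanish, oscillate or concentrate, and the velocity may be of size $1/\ep$. In the reservoir, \eqref{data} says that the gas is initially close to the ambient state.
\end{rem}

\begin{rem}
The energy allows a density of size $\delta^{-2/\gamma}$ on a cube of side $\delta$. Up to the factor $\Lambda$, $\kappa$ is the Reynolds number of the gap computed with this density. Condition \eqref{kappa} is equivalent to $\mu\gg\delta^{1-2/\gamma}$. For $\gamma>2$ it admits a fixed, and even a vanishing, viscosity. For $3/2<\gamma\le2$ it requires $\mu\to\infty$, and $\mu\ge\delta^{-1/3}$ is always enough. Theorem \ref{rate} only needs $\delta/\mu$ to be below a constant, for every $\gamma>3/2$.
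\end{rem}

\begin{rem}
The exponent $\gamma$ concerns large densities only. One may take $p(\vr)=A\vr$ on an arbitrary interval $[0,\vr^*]$. If $R_0$ is bounded and $\vr^*$ exceeds the bound for $R$ given by the maximum principle, then \eqref{rey} is the isothermal equation used for air.
\end{rem}

\section{Uniform bounds}\label{s:bounds}

Until the end of Section \ref{s:passage} we assume the hypotheses of Theorem \ref{main}, take $\delta$ small, and often omit the index $\delta$.

For $y\in\T^2$ consider the cell $\mathcal C_y=B(y,\delta)\times(0,1)$. Let $\|\cdot\|_{q,y}$ be the $L^q$ norm on $\mathcal C_y$ for the normalized measure. A horizontal dilation maps $\mathcal C_y$ onto a fixed cylinder and turns $\nabla^\delta$ into the usual gradient. Hence
\begin{equation}\label{cells}
\begin{gathered}
\int_{\T^2}\|f\|_{q,y}^q\,dy=\|f\|^q_{L^q(\cL)},\qquad\|f\|_{q,y}\le C\delta^{-2/q}\|f\|_{L^q(\cL)},\\
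\|f\|_{6,y}\le C\big(\|f\|_{2,y}+\|\nabla^\delta f\|_{2,y}\big).
\end{gathered}
\end{equation}
H\"older's inequality on each cell gives
\begin{equation}\label{weight}
\int_\cL\vr|f|^2\le C\sup_y\|\vr\|_{3/2,y}\,\|f\|_\delta^2 .
\end{equation}
On $\cL$ we have $dx=\delta h\,dydz$, and $|\nabla^\delta f|$ is comparable to $\delta|\nabla_xf|$. By Poincar\'e's inequality in $z$ and integration by parts, every $\vw\in W^{1,2}_0(\Omega_\delta(t))$ satisfies
\begin{equation}\label{korn}
c\|\vw\|_\delta^2\le D(\vw):=\delta\int_{\Omega_\delta(t)}|\nabla_x\vw|^2dx\le\delta\int_{\Omega_\delta(t)}\bS(\nabla_x\vw):\nabla_x\vw\,dx .
\end{equation}

We now use \eqref{ei}. From \eqref{press},
\begin{equation}\label{pE}
\vr^\gamma+p(\vr)\le C\big(1+E(\vr,1)\big),\qquad|p(\vr)-p(1)|\le C\big(E(\vr,1)+E(\vr,1)^{1/2}\big).
\end{equation}
Direct differentiation gives
\[
|\dv_x\vU|\le C1_{z<1},\qquad|\nabla_x\vU|\le C\delta^{-1}1_{z<1}+C\delta,
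\]
\[
|\partial_t\vU+\vU\cdot\nabla_x\vU|\le C1_{z<1}+C\delta .
\]
Let $\vw=\vu-\vU$. In \eqref{ei}, the viscous integrand contributes at least $\Lambda D(\vw)-CD(\vw)^{1/2}$. All terms on the right are bounded by $C(1+\cE)$, except for the part of $\ep^2\vr(\vw\cdot\nabla_x\vU)\cdot\vw$ in $\{z<1\}$. By \eqref{cells}--\eqref{pE}, that part is at most
\[
C\frac{\ep^2}\delta\int_\cL\vr|\vw|^2\le C\frac{\ep^2}{\delta}\,\delta^{-2/\gamma}\|\vr\|_{L^\gamma(\cL)}D(\vw)\le C\kappa(1+\cE)^{1/\gamma}D(\vw).
\]
Therefore $1+\cE(\tau)+\frac\Lambda2\int_0^\tau D(\vw)\,dt\le F(\tau)$ for a.e. $\tau$, where
\[
F(\tau)=1+\cE(0)+\int_0^\tau\Big(C(1+\cE)+\big[C\kappa(1+\cE)^{1/\gamma}-\tfrac\Lambda4\big]_+D(\vw)\Big)dt .
\]
The function $F$ is absolutely continuous, and $F'\le CF$ as long as $C\kappa F^{1/\gamma}\le\Lambda/4$. Since $\kappa\to0$, this holds on all of $[0,T]$ for small $\delta$. Thus
\begin{equation}\label{energy}
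\operatorname*{ess\,sup}_{(0,T)}\cE+\int_0^TD(\vu-\vU)\,dt\le C .
\end{equation}

We record \eqref{energy} in terms of cells. Set
\[
M=\delta^{-2/\gamma},\qquad\cN(t,y)=\|1+\vr\|_{\gamma,y},\qquad\cU(t,y)=1+\|\vu\|_{2,y}+\|\nabla^\delta\vu\|_{2,y}.
\]
Then $\ep^2M=\kappa\delta$, and
\begin{gather}
\cN\le CM,\qquad\|\cN\|_{L^\infty(0,T;L^\gamma(\T^2))}+\|\cU\|_{L^2((0,T)\times\T^2)}\le C,\label{NU}\\
\ep\|\vr\vu\|_{L^\infty(0,T;L^1(\cL))}\le C,\qquad\ep^2\int_0^T\!\!\int_\cL\vr(1+|\vu|^2)\le C\kappa\delta .\label{kin}
\end{gather}

\section{Pressure estimates}\label{s:pressure}

We first write the equations in the variables $(y,z)$. Let $\vpsi=(\vpsi_\parallel,\psi_3)$ be smooth on $[0,T]\times\overline\cL$ and vanish for $z=0,1$ and near $t=0,T$. Define
\[
\vphi=h^{-1}\big(\vpsi_\parallel,\ h\psi_3+\delta z\nabla h\cdot\vpsi_\parallel\big)\quad\text{for }z<1,\qquad\vphi=0\quad\text{for }z\ge1 .
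\]
This field is Lipschitz and vanishes on the walls, so it is admissible in \eqref{mom}. The chain rule gives $\delta h\dv_x\vphi=\dv^\delta\vpsi$ and $\delta|\nabla_x\vphi|\le C(|\vpsi|+|\nabla^\delta\vpsi|)$. At fixed $x$, the time derivative of $\vphi$ is bounded by $C(|\partial_t\vpsi|+|\vpsi|+|\partial_z\vpsi|)$. Multiplying \eqref{mom} by $\ep^2$ and using \eqref{scal}, we obtain
\begin{multline}\label{M}
\Big|\int_0^T\!\!\int_\cL\Big(p(\vr)\dv^\delta\vpsi-\Lambda\delta h\,\bS(\delta\nabla_x\vu):\delta\nabla_x\vphi\Big)\Big|\\
\le C\ep^2\int_0^T\!\!\int_\cL\Big(\delta\vr|\vu||\partial_t\vpsi|+\vr(1+|\vu|^2)\big(|\vpsi|+|\nabla^\delta\vpsi|\big)\Big).
\end{multline}
Next let $\Phi(y,z)$ be smooth, with compact support in $\omega\times[0,1]$. Take $\phi=\Phi/h$, times a function of $t$, in \eqref{renorm}. If $0\le\vr b'\le b\le C\sqrt{1+\vr}$, we get
\begin{equation}\label{C}
\delta\Big|\frac d{dt}\int_\cL b(\vr)\Phi\Big|\le C\int_\cL b(\vr)\Big((1+|\vu|)\big(|\Phi|+|\nabla^\delta\Phi|\big)+|\nabla^\delta\vu||\Phi|\Big).
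\end{equation}

Fix an even function $0\le\eta\in C_c^\infty(B(0,1))$ with integral one. Put $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$, and define the cell average
\[
\cP f=\eta_\delta*\overline f .
\]
Below, $K$ is an arbitrary compact subset of $\omega$, and constants may depend on it. For $y\in K$, \eqref{C} yields
\begin{equation}\label{dtP}
\delta\,|\partial_t\cP b(\vr)|\le C\|b(\vr)\|_{2,y}\,\cU .
\end{equation}
Finally, $\vartheta$ denotes any function in $C_c^\infty(0,T)$ with $0\le\vartheta\le1$ and $\int|\vartheta'|\le2$. Our bounds do not depend on $\vartheta$, so we may let $\vartheta\to1$ in them.

The first estimate says that the pressure is nearly constant on cells. Set
\[
\alpha=\min\Big\{\frac14,\frac{2\gamma}3-1\Big\},\qquad B(s)=(1+s)^\alpha,
\]
\[
\cV=\cP\big(p(\vr)B(\vr)\big)-\cP p(\vr)\,\cP B(\vr).
\]
As a covariance of two increasing functions of $\vr$, $\cV$ is nonnegative.

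\begin{lem}\label{l:cell}
$\displaystyle\int_0^T\!\!\int_K\cV\,dydt\le C\delta M^\alpha$.
\end{lem}

\begin{proof}
Let $q=\gamma/\alpha>6$ and $1/s=1/6+1/q$. By the choice of $\alpha$,
\begin{equation}\label{exps}
\frac1\gamma+\frac13+\frac1q=\frac1\gamma+\frac16+\frac1s\le1 .
\end{equation}
On a bounded Lipschitz domain, the Bogovskii operator $\mathcal B$ is a right inverse of the divergence. It maps functions of zero mean in $L^q$ boundedly into $W^{1,q}_0$. It also maps elements of $(W^{1,s'})^*$ that annihilate constants boundedly into $L^s$, see \cite{GHH} or \cite[Theorem 10.11]{FN}. We transfer $\mathcal B$ from the fixed cylinder to $\mathcal C_y$ by dilation.

Let $b(\vr)=1+\int_0^\vr B'(\sigma)\chi(\sigma/n)\,d\sigma$, where $\chi$ is a smooth nonincreasing cutoff equal to one near zero. This function is bounded and concave, and $0\le\vr b'\le b\le B$. Fix $y\in K$ and set
\[
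f=\eta\Big(\frac{\cdot-y}\delta\Big)\big(b(\vr)-\cP b(\vr)(t,y)\big),\qquad\vpsi=\mathcal Bf .
\]
The function $f$ has zero mean on $\mathcal C_y$, so $\dv^\delta\vpsi=f$. Since $\|b(\vr)\|_{q,y}\le\cN^\alpha$,
\[
\|\vpsi\|_{\infty,y}+\|\nabla^\delta\vpsi\|_{q,y}\le C\cN^\alpha .
\]
Both $\|b(\vr)(1+|\vu|)\|_{s,y}$ and $\|b(\vr)\nabla^\delta\vu\|_{2q/(q+2),y}$ are at most $C\cN^\alpha\cU$. Moreover $W^{1,s'}$ embeds in $L^{2q/(q-2)}$. Hence \eqref{C} and \eqref{dtP} bound $\delta\partial_tf$ in $(W^{1,s'})^*$, and
\[
\delta\|\partial_t\vpsi\|_{s,y}\le C\cN^\alpha\cU .
\]

The field $\vartheta\vpsi$, extended by zero, may be used in \eqref{M}. Indeed, contract it slightly towards the centre of the cell and mollify. The divergences stay bounded and converge in measure, which suffices for the pressure term. The other terms converge by \eqref{exps}. After division by $|\mathcal C_y|$, H\"older's inequality gives
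\begin{multline*}
\int_0^T\vartheta\Big(\cP\big(p(\vr)b(\vr)\big)-\cP p(\vr)\,\cP b(\vr)\Big)(t,y)\,dt\\
\le C\int_0^T\cN^\alpha\Big(\delta\,\cU+\ep^2\cN\cU^2+\ep^2\delta|\vartheta'|\,\|\vr\vu\|_{1,y}\Big)dt .
\end{multline*}
Integrate over $y\in K$. By \eqref{NU} and \eqref{kin}, the right side is at most $CM^\alpha(\delta+\kappa\delta+\ep\delta)$. The covariance on the left is nonnegative, so Fatou's lemma allows us to let $n\to\infty$ and $\vartheta\to1$.
\end{proof}

The second estimate compares different cells.

\begin{lem}\label{l:film}
Let $\vxi:(0,T)\times\T^2\to\R^2$ satisfy $\vxi,\dv\vxi\in L^\infty$ and $\partial_t\vxi\in L^2$. Then
\[
\Big|\int_0^T\!\!\int_{\T^2}\cP p(\vr)\dv\vxi\Big|\le C\big(\|\vxi\|_{L^\infty}+\delta\|\partial_t\vxi\|_{L^2}\big).
\]
\end{lem}

\begin{proof}
Let $\vxi_\delta=\eta_\delta*\vxi$ and
\[
\vpsi=\big(6z(1-z)\vxi_\delta,\ \delta z(1-z)(1-2z)\dv\vxi_\delta\big).
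\]
Then $\dv^\delta\vpsi=\delta\dv\vxi_\delta$ and $|\vpsi|+|\nabla^\delta\vpsi|\le C\|\vxi\|_{L^\infty}$. Also, $|\partial_t\vpsi(t,y,z)|$ is at most $C$ times the mean of $|\partial_t\vxi|$ over $B(y,\delta)$. Use $\vartheta\vpsi$ in \eqref{M}, after mollifying in time, and divide by $\delta$. By \eqref{NU} and \eqref{kin}, the integral in the lemma is bounded by
\[
C(1+\kappa+\ep)\|\vxi\|_{L^\infty}+C\ep^2\int_0^T\!\!\int_{\T^2}\cN\cU\,|\partial_t\vxi| .
\]
The last term is at most $C\ep^2M\|\partial_t\vxi\|_{L^2}=C\kappa\delta\|\partial_t\vxi\|_{L^2}$.
\end{proof}

\section{Weak to weak limit}\label{s:limit}

In this section we prove Theorems \ref{main} and \ref{target}. We work along a sequence $\delta\to0$ and pass to subsequences freely. Write $K_T=(0,T)\times K$.

\subsection{Integrability of the pressure and of the mass flux}

Define a typical density $r=r_\delta(t,y)\ge0$ of the cell $\mathcal C_y$ by
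\[
B(r)=\cP B(\vr).
\]
Inside an average $\cP[\,\cdot\,]$, $r$ is always evaluated at the centre of the cell. With this convention,
\begin{equation}\label{Vr}
\cV=\cP\big[(p(\vr)-p(r))(B(\vr)-B(r))\big].
\end{equation}
By Jensen's inequality,
\begin{equation}\label{jensen}
\sqrt{1+r}\le\cP\sqrt{1+\vr},\qquad(1+r)^\gamma\le\cP\big[(1+\vr)^\gamma\big]\le C\big(1+\cP p(\vr)\big).
\end{equation}

Take $0\le\chi\in C_c^\infty(\omega)$ with $\chi=1$ on $K$. Put $g=\chi\,\cP\sqrt{1+\vr}$ and $\vxi=\nabla\Delta^{-1}(g-\langle g\rangle)$, where $\langle g\rangle$ is the mean over $\T^2$. The function $g$ is bounded in $L^\infty(0,T;L^{2\gamma})$ and $2\gamma>2$, so $\vxi$ is bounded. By \eqref{dtP}, $\delta|\partial_tg|\le C\cN^{1/2}\cU$. This is bounded in $L^2(0,T;L^{2\gamma/(\gamma+1)})$, so Sobolev's embedding on $\T^2$ gives $\delta\|\partial_t\vxi\|_{L^2}\le C$. Lemma \ref{l:film} now bounds $\iint g\,\cP p(\vr)$. With \eqref{jensen} we conclude that
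\begin{equation}\label{rint}
\int_{K_T}r^{\gamma+1/2}\le C .
\end{equation}
Note that $\gamma+1/2>2$.

Next we consider the part of a cell where $\vr$ is much larger than $r$. Let
\[
\cW=\Big(\cP\big[\vr^\gamma1_{\vr>2r+1}\big]\Big)^{1/\gamma}.
\]
If $\vr>2r+1$, then $p(\vr)-p(r)\ge c\vr^\gamma$ and $B(\vr)-B(r)\ge c$. Hence $\cW^\gamma\le C\cV$ by \eqref{Vr}, and Lemma \ref{l:cell} gives $\cW\to0$ in $L^\gamma(K_T)$. If $\gamma<2$, we also use $\cW\le CM$:
\[
\int_{K_T}\cW^2\le C\delta M^{2-\gamma+\alpha}=C\delta^{(3\gamma-4-2\alpha)/\gamma}.
\]
The exponent is positive, because $3\gamma>9/2$ and $\alpha\le1/4$. Thus, for every $\gamma>3/2$,
\begin{equation}\label{W}
\cW\to0\quad\text{in }L^\gamma(K_T)\cap L^2(K_T).
\end{equation}

For $n\ge1$ put $r^{(n)}=(2r+1)1_{2r+1>n}$. Since $\gamma'<6$,
\[
\cP\big[\vr^\gamma1_{\vr>n}\big]\le\cW^\gamma+(r^{(n)})^\gamma,\qquad\cP\big[\vr|\vu|1_{\vr>n}\big]\le C(\cW+r^{(n)})\,\cU .
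\]
We integrate these inequalities over a slightly larger compact set and use \eqref{NU}, \eqref{rint} and \eqref{W}. This gives
\begin{equation}\label{tails}
\lim_{n\to\infty}\limsup_{\delta\to0}\int_{K_T\times(0,1)}\big(\vr_\delta^\gamma+\vr_\delta|\vu_\delta|\big)1_{\vr_\delta>n}=0 .
\end{equation}
In particular $p(\vr_\delta)$ and $\vr_\delta\vu_\delta$ are uniformly integrable on $K_T\times(0,1)$.

\subsection{Compactness of the density}\label{s:compact}

Let $\beta(s)=s/(1+s)$. For every $\sigma>0$ there is $C_\sigma$ such that, for all $s\ge s'\ge0$,
\begin{align}
(s-s')+(p(s)-p(s'))&\le\sigma(1+s)^\gamma+C_\sigma(p(s)-p(s'))(B(s)-B(s')),\label{el1}\\
s-s'&\le\sigma(1+s)^\gamma+C_\sigma(p(s)-p(s'))(\beta(s)-\beta(s')).\label{el2}
\end{align}
To see \eqref{el1}, note that its left side is at most $C(s-s')(1+s)^{\gamma-1}$. This settles the case $s-s'\le c\sigma(1+s)$. In the other case, $B(s)-B(s')\ge c_\sigma$ and $p(s)-p(s')\ge c_\sigma(1+s)^\gamma$. Inequality \eqref{el2} is clear for large $s$, and for bounded $s$ it follows from strict monotonicity.

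By \eqref{el1}, \eqref{Vr} and Lemma \ref{l:cell},
\begin{equation}\label{close}
\cP\big[|\vr-r|+|p(\vr)-p(r)|\big]\to0\quad\text{in }L^1(K_T).
\end{equation}

For a small $e\in\R^2$ write $\Delta_ef=f(\cdot+e)-f$. With $\chi$ as above, set
\[
g=\chi\,\Delta_e\cP\beta(\vr),\qquad\vxi(t,y)=-e\int_0^1g(t,y-se)\,ds .
\]
Then $\dv\vxi=\Delta_{-e}g$, and \eqref{dtP} gives $\|\vxi\|_{L^\infty}+\delta\|\partial_t\vxi\|_{L^2}\le C|e|$. By Lemma \ref{l:film},
\[
\int_0^T\!\!\int_\omega\chi\,\Delta_e\cP p(\vr)\,\Delta_e\cP\beta(\vr)\le C|e| .
\]
The function $\beta$ is bounded and Lipschitz, and $p(r)$ is uniformly integrable by \eqref{rint}. So \eqref{close} allows us to replace $\cP p(\vr)$ by $p(r)$ and $\cP\beta(\vr)$ by $\beta(r)$, with an error that tends to zero uniformly in $e$. From \eqref{el2} we obtain
\begin{equation}\label{transl}
\lim_{\ell\to0}\ \limsup_{\delta\to0}\ \sup_{|e|\le\ell}\|\Delta_er_\delta\|_{L^1(K_T)}=0 .
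\end{equation}
Using this for $|e|\le\delta$, together with \eqref{close}, we also get
\begin{equation}\label{rr}
\vr_\delta-r_\delta\to0\quad\text{in }L^1(K_T\times(0,1)).
\end{equation}

Test functions independent of $x_3$ in the continuity equation give
\begin{equation}\label{avg}
\partial_t(h\overline{\vr_\delta})+\dv\big(h\,\overline{\vr_\delta\vu_{\delta,\parallel}}\big)=0\quad\text{in }(0,T)\times\omega,
\end{equation}
with initial value $h(0)\overline{\vr_{0,\delta}}$. The flux is uniformly integrable on compact subsets of $[0,T]\times\omega$. Hence, for a fixed small $\ell$, the functions $\eta_\ell*(h\overline{\vr_\delta})$ are bounded and equicontinuous on $[0,T]\times K$. By \eqref{transl} and \eqref{rr}, a subsequence of $\vr_\delta$ converges in $L^1$ to a function $R(t,y)$. In view of \eqref{tails},
\begin{equation}\label{strong}
\vr_\delta\to R,\qquad p(\vr_\delta)\to p(R)\quad\text{in }L^1(K_T\times(0,1))\ \text{ for every compact }K\subset\omega .
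\end{equation}
By \eqref{energy}, $R\in L^\infty(0,T;L^\gamma(\omega))$.

\subsection{The weak-weak limit passage}\label{s:passage}

We now work on the whole layer $\cL$, which extends into the reservoir. By \eqref{NU}, we may assume that $\vu_\delta$ and $\partial_z\vu_\delta$ converge weakly in $L^2((0,T)\times\cL)$. Then $\delta\nabla_y\vu_\delta\rightharpoonup0$. Let $\vv$ be the weak limit of $\vu_{\delta,\parallel}$. By \eqref{bc},
\begin{equation}\label{vbc}
\vv|_{z=0}=\vV,\qquad\vv|_{z=1}=0\quad\text{for }y\in\omega .
\end{equation}
We may also assume that $p(\vr_\delta)$ converges weakly-$*$ to a measure $\mathfrak p$ on $[0,T]\times\overline\cL$. Since $p(\vr_\delta)$ is bounded in $L^\infty(0,T;L^1(\cL))$, the time marginal of $\mathfrak p$ has a bounded density.

\emph{The velocity profile.} For a fixed $\vpsi$, the right side of \eqref{M} is $O(\kappa\delta)$, by \eqref{kin}. The choice $\vpsi=(0,0,\psi_3)$ gives $\int\partial_z\psi_3\,d\mathfrak p=0$ for all $\psi_3$ that vanish at $z=0,1$. Hence $\mathfrak p=\Pi\otimes dz$, where $\Pi$ is a measure in $(t,y)$.

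Now choose $\vpsi=(\vpsi_\parallel,0)$ and divide \eqref{M} by $\delta$. We have $\delta\partial_{x_3}\vphi_\parallel=h^{-2}\partial_z\vpsi_\parallel$, and all other entries of $\delta\nabla_x\vphi$ are $O(\delta)$. Since $\kappa\to0$,
\begin{equation}\label{stokes}
\int\dv\overline{\vpsi_\parallel}\,d\Pi=\Lambda\int_0^T\!\!\int_\cL h^{-2}\,\partial_z\vv\cdot\partial_z\vpsi_\parallel .
\end{equation}
Taking $\vpsi_\parallel=z(1-z)\vxi(t,y)$ shows that $\nabla\Pi\in L^2$. Therefore
\begin{equation}\label{PiH1}
\Pi\in L^2(0,T;W^{1,2}(\T^2)).
\end{equation}
By \eqref{strong}, $\Pi=p(R)$ in $\omega$. Identity \eqref{stokes} says that $\Lambda\partial_z^2\vv=h^2\nabla\Pi$. With \eqref{vbc}, this proves \eqref{profile}.

\emph{The boundary condition.} Let $O$ be an open set with $\overline O\subset\T^2\setminus\overline\omega$, and let $N>1$. For small $\delta$, the set $\{0<z<N\}$ over a neighbourhood of $\overline O$ lies in $\Omega_\delta(t)$. By \eqref{energy}, the bounds \eqref{NU}, \eqref{kin} and \eqref{M} hold there with cells of height $N$ and with constants depending on $N$. The vertical test fields show as before that $p(\vr_\delta)$ converges weakly-$*$ to $\Pi\otimes dz$ on $(0,T)\times O\times[0,N]$. By \eqref{pE} and \eqref{energy},
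\[
N\int_0^T\!\!\int_O|\Pi-p(1)|\le\liminf_{\delta\to0}\int_0^T\!\!\int_O\int_0^N|p(\vr_\delta)-p(1)|\le C\big(1+\sqrt N\big),
\]
where $C$ does not depend on $N$. Letting $N\to\infty$, we find $\Pi=p(1)$ outside $\overline\omega$. With \eqref{PiH1}, this gives
\[
p(R)-p(1)\in L^2(0,T;W^{1,2}_0(\omega)).
\]

\emph{The continuity equation.} For each $n$, $\min(\vr_\delta,n)\vu_{\delta,\parallel}$ converges weakly to $\min(R,n)\vv$. By \eqref{tails}, $\vr_\delta\vu_{\delta,\parallel}\rightharpoonup R\vv$ weakly in $L^1(K_T\times(0,1))$. Since
\[
h\overline\vv=\frac h2\vV-\frac{h^3}{12\Lambda}\nabla p(R),
\]
the limit of \eqref{avg} is \eqref{rey}, with initial value $R_0$. Thus $R$ is a weak solution of \eqref{rey}--\eqref{reybc}.

The measure $\mathfrak p$ is absolutely continuous, so no pressure concentrates at $\partial\omega$. Hence the convergence $p(\vr_\delta)\to p(R)$ in \eqref{strong} holds on all of $(0,T)\times\omega\times(0,1)$. By \eqref{press} and Vitali's theorem, $\vr_\delta\to R$ in $L^\gamma$ on the same set. By Theorem \ref{target}, the limit does not depend on the subsequence. This proves Theorem \ref{main}. \qed

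\subsection{Proof of Theorem \ref{target}}

We adapt the $H^{-1}$ method for the porous medium equation, see \cite{Va}. The drift produces a boundary term, which we control with a lower barrier. Put $k=h^3/(12\Lambda)$. In two dimensions $\|f\|_{L^3}^3\le C\|f\|_{L^1}\|f\|_{W^{1,2}}^2$. Hence every weak solution belongs to $L^{3\gamma}((0,T)\times\omega)$.

\emph{Step 1: a solution that is positive near the edge.} Approximate $R_0$ in $L^\gamma$ by smooth positive functions equal to $1$ near $\partial\omega$. Suitable multiples of $e^{\pm Ct}$ are barriers, so \eqref{rey} is uniformly parabolic for these data. It has positive solutions $R_n$, continuous on $[0,T]\times\overline\omega$ and smooth inside, with $\nabla R_n\in L^2$, see \cite[Chapter V]{LSU}. Testing with $H'(R_n)-H'(1)$ gives
\[
\frac d{dt}\int_\omega hE(R_n,1)+\int_\omega k|\nabla p(R_n)|^2=-\int_\omega\big(p(R_n)-p(1)\big)\Big(\partial_th+\frac12\vV\cdot\nabla h\Big).
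\]
So $R_n$ is bounded in $L^\infty(0,T;L^\gamma)$ and in $L^{3\gamma}$, and $p(R_n)$ is bounded in $L^2(0,T;W^{1,2})$. By \eqref{el2} and the equation, $R_n$ is compact in $L^1$, as in Section \ref{s:compact}. A limit point $\tilde R$ is a weak solution.

Suppose that $\partial\omega\neq\emptyset$. Let $\ell(t)=a\sqrt t$ with a small $a>0$, and set
\[
s=\Big(1-\frac{\operatorname{dist}(y,\partial\omega)}{\ell(t)}\Big)_+,\qquad\underline R=f(s),\qquad f(s)=p^{-1}\big(\tfrac12p(1)s\big).
\]
On $(0,1]$ we have $f\le f(1)<1$ and $f'\ge c>0$. Where $s>0$,
\[
\partial_t(h\underline R)+\tfrac12\dv(h\underline R\vV)\le Cf'(s)\Big(1+\frac1t+\frac1\ell\Big),\qquad\dv\big(k\underline R\nabla p(\underline R)\big)\ge f'(s)\Big(\frac c{\ell^2}-\frac C\ell\Big).
\]
For small $a$, $\underline R$ is therefore a strict subsolution where it is positive. It lies strictly below $R_n$ for small $t$, on $\partial\omega$, and wherever it vanishes. Hence there is no first point of contact, and $\underline R\le R_n$. It follows that
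\begin{equation}\label{edge}
\tilde R\ge f(1/2)>0\quad\text{on }S(t)=\{y\in\omega:\operatorname{dist}(y,\partial\omega)<\ell(t)/2\}.
\end{equation}
For a closed film we put $S(t)=\emptyset$.

\emph{Step 2: uniqueness.} Let $R$ be any weak solution with the same data. Set $d=h(R-\tilde R)$ and $\Psi(s)=\int_0^s\sigma p'(\sigma)\,d\sigma$, so that $R\nabla p(R)=\nabla\Psi(R)$. Let $\phi(t)$ solve
\[
-\dv(k\nabla\phi)=d\ \text{ in }\omega,\qquad\phi=0\ \text{ on }\partial\omega .
\]
For a closed film, $d$ has zero mean and we take $\phi$ of zero mean.

Let $q=\gamma+2\le3\gamma$ and $X=W^{2,q}\cap W^{1,q}_0(\omega)$. Then $\phi\in L^q(0,T;X)$. The function $\Psi(R)-\Psi(\tilde R)$ belongs to $L^{q'}$ and has zero trace. So the equation gives $\partial_td\in L^{q'}(0,T;X^*)$, with $d(0)=0$. By mollification in time, $Y=\int_\omega k|\nabla\phi|^2$ is absolutely continuous, $Y(0)=0$, and
\begin{equation}\label{Y}
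Y'+2\int_\omega\big(\Psi(R)-\Psi(\tilde R)\big)d=\int_\omega d\,\vV\cdot\nabla\phi-\int_\omega\partial_tk\,|\nabla\phi|^2 .
\end{equation}
The integrand on the left is nonnegative. By \eqref{edge}, it is at least $cd^2$ on $S(t)$.

Let $\chi=\min\{1,2\operatorname{dist}(y,\partial\omega)/\ell\}$, and $\chi=1$ for a closed film. Integration by parts gives
\[
\int_\omega\chi d\,\vV\cdot\nabla\phi=\int_\omega\Big(k(\nabla\phi\cdot\nabla\chi)(\vV\cdot\nabla\phi)-\frac12\dv(k\chi\vV)|\nabla\phi|^2\Big)\le\frac C{\sqrt t}\,Y .
\]
The remaining part of the drift term is at most $C\|d\|_{L^2(S(t))}Y^{1/2}$, and we absorb it by Young's inequality. Hence $Y'\le Ct^{-1/2}Y$. It follows that $Y=0$ and $R=\tilde R$. \qed

\section{The relative energy inequality}

Let $r>0$ and $\mathbf W$ be smooth, and let $\mathbf W$ have the boundary values \eqref{bc}. Test \eqref{mom} with $\mathbf W-\vU$, and test \eqref{cont} with $\frac12|\mathbf W-\vU|^2$ and with $H'(r)$. Combined with \eqref{ei}, this gives the relative energy inequality of \cite{FJN}; see \cite{KNP} for moving domains. With $\vw=\vu-\mathbf W$, and after using \eqref{korn}, it reads
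\begin{multline}\label{rei}
\cE(\vr,\vu\mid r,\mathbf W)(\tau)+\Lambda\int_0^\tau D(\vw)\,dt\\
\le\cE(\vr,\vu\mid r,\mathbf W)(0)+\int_0^\tau(\mathcal R_1+\mathcal R_2+\mathcal R_3)\,dt
\end{multline}
for a.e. $\tau$, where
\begin{align*}
\mathcal R_1&=-\frac{\ep^2}\delta\int_{\Omega_\delta(t)}\vr\big(\partial_t\mathbf W+\mathbf W\cdot\nabla_x\mathbf W+\vw\cdot\nabla_x\mathbf W\big)\cdot\vw\,dx,\\
\mathcal R_2&=\frac1\delta\int_{\Omega_\delta(t)}\big(\Lambda\delta^2\dv_x\bS(\nabla_x\mathbf W)-\nabla_xp(r)\big)\cdot\vw\,dx,\\
\mathcal R_3&=\frac1\delta\int_{\Omega_\delta(t)}\frac{r-\vr}r\Big(\nabla_xp(r)\cdot\vw+p'(r)\big(\partial_tr+\dv_x(r\mathbf W)\big)\Big)dx\\
&\qquad-\frac1\delta\int_{\Omega_\delta(t)}\big(p(\vr)-p(r)-p'(r)(\vr-r)\big)\dv_x\mathbf W\,dx .
\end{align*}

\section{The error estimate}

We now prove Theorem \ref{rate}. The scheme is the usual one, as in \cite{MN,CDNS,HNO}. The additional point is that a relative energy below $\delta^2$ bounds the density on every cell.

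\subsection{Test functions}

We take $\mathbf W=\vv_\delta$. By \eqref{rey}, the integral in \eqref{vert} vanishes at $z=1$, so $\mathbf W$ satisfies \eqref{bc}. By the choice of $v_3$,
\[
\partial_tR+\dv_x(R\mathbf W)=0 .
\]
If $f(t,y,z)$ is smooth and independent of $\delta$, then the same is true of its derivatives in $t$, $x_1$ and $x_2$ at fixed $x_3$, and of $\delta\partial_{x_3}f=h^{-1}\partial_zf$. Hence $\dv_x\mathbf W$ is such a function, and
\begin{equation}\label{Wb}
|\dv_x\mathbf W|+|\partial_t\mathbf W+\mathbf W\cdot\nabla_x\mathbf W|+\delta|\nabla_x\mathbf W|\le C .
\end{equation}
Since $\Lambda\partial_z^2\vv=h^2\nabla p(R)$,
\[
\Lambda\delta^2\dv_x\bS(\nabla_x\mathbf W)=\big(\nabla p(R),\ \Lambda\delta h^{-2}\partial_z^2v_3\big)+\Lambda(1+\lambda)\delta^2\nabla_x\dv_x\mathbf W+O(\delta^2).
\]
The vertical component is of order $\delta$. We balance it by correcting the density, and define $r$ by
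\[
p(r)=p(R)+\Lambda\delta^2\big(h^{-1}\partial_zv_3+(1+\lambda)\dv_x\mathbf W\big).
\]
For small $\delta$ we then have $r\ge c>0$, $|\nabla_xp(r)|\le C$, and
\begin{equation}\label{cons}
|r-R|+|\partial_tr+\dv_x(r\mathbf W)|+\big|\Lambda\delta^2\dv_x\bS(\nabla_x\mathbf W)-\nabla_xp(r)\big|\le C\delta^2 .
\end{equation}

Write $\cE=\cE(\vr,\vu\mid r,\mathbf W)$ and $D=D(\vw)$, and let $\vr_*=2\max R+1$. The function $E(\vr,r)$ is comparable to $|\vr-r|^2$ for $\vr\le\vr_*$ and to $\vr^\gamma$ for $\vr>\vr_*$. The same holds with $R$ in place of $r$. Thus
\begin{equation}\label{equiv}
c\,(\cE+\delta^4)\le\cE(\vr,\vu\mid R,\mathbf W)+\delta^4\le C(\cE+\delta^4).
\end{equation}

We estimate the remainders at a time when
\begin{equation}\label{boot}
\cE\le\delta^2 .
\end{equation}
Let $m=\min\{\gamma,2\}$ and $Z(y)=\|\vr1_{\vr>\vr_*}\|_{m,y}$. By \eqref{cells}, $\int Z^m\,dy\le C\cE$ and $Z\le C(\cE/\delta^2)^{1/m}\le C$. Consequently
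\begin{equation}\label{Z}
\sup_y\|\vr\|_{3/2,y}\le C,\qquad\int_{\T^2}Z^2\,dy\le C\cE .
\end{equation}

\subsection{The convective term}

By \eqref{weight}, \eqref{korn} and \eqref{Z}, we have $\int_\cL\vr|\vw|^2\le CD$ and $\int_\cL\vr|\vw|\le CD^{1/2}$. With \eqref{Wb},
\[
\mathcal R_1\le C\ep^2D^{1/2}+C\frac{\ep^2}\delta D .
\]

\subsection{The dissipative term}

By \eqref{cons} and \eqref{korn},
\[
\mathcal R_2\le C\delta^2D^{1/2}.
\]

\subsection{Terms depending on the pressure}

We split the layer at $\vr=\vr_*$. For large densities we apply H\"older's inequality on each cell. Since $m'<6$, \eqref{cells} and \eqref{Z} give
\[
\int_\cL|\vr-r||\vw|\le C\cE^{1/2}\|\vw\|_{L^2(\cL)}+\int_{\T^2}Z\,\|\vw\|_{6,y}\,dy\le C\cE^{1/2}D^{1/2}.
\]
Moreover $\int_\cL|\vr-r|\le C\cE^{1/2}$ and $|p(\vr)-p(r)-p'(r)(\vr-r)|\le CE(\vr,r)$. With \eqref{Wb} and \eqref{cons},
\[
\mathcal R_3\le C\big(\cE^{1/2}D^{1/2}+\delta^2\cE^{1/2}+\cE\big).
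\]

\subsection{Proof of Theorem \ref{rate}}

If $\ep^2/\delta$ is small enough, the three estimates show that, under \eqref{boot},
\[
\mathcal R_1+\mathcal R_2+\mathcal R_3\le\frac\Lambda2D+C\big(\cE+\ep^4+\delta^4\big).
\]
Set
\[
F(\tau)=\cE(0)+\int_0^\tau\Big[\mathcal R_1+\mathcal R_2+\mathcal R_3-\frac\Lambda2D\Big]_+dt .
\]
This function is absolutely continuous, and \eqref{rei} gives $\cE(\tau)+\frac\Lambda2\int_0^\tau D\,dt\le F(\tau)$ for a.e. $\tau$. As long as $F\le\delta^2$, we have $F'\le C(F+\ep^4+\delta^4)$. Gronwall's lemma and \eqref{equiv} then give
\[
F\le C\big(\cE_0+\ep^4+\delta^4\big).
\]
If the constant $c$ in the theorem is small, the right side is at most $\delta^2/2$. By continuity the bound holds on all of $[0,T]$. The theorem follows from \eqref{korn} and \eqref{equiv}. \qed

\section{Conclusion}

With no-slip walls and a fixed bearing number, the low Mach number limit on a thin domain is the compressible Reynolds equation. The ambient pressure condition at the edge follows from the three-dimensional equations.

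Three questions are not settled here. We do not know whether Theorem \ref{main} holds for arbitrary data when \eqref{kappa} is weakened to $\ep^2=o(\delta)$; this includes a fixed viscosity when $\gamma\le2$. An error estimate for an open bearing would require a description of the flow near its edge. Finally, weak solutions in the whole space have recently been constructed for $\gamma>9/8$ \cite{LZ}. Our proofs use $\gamma>3/2$, starting with \eqref{weight}, so they cover neither that range nor a pressure that is linear at all densities.

\end{document}
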